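\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\newtheorem*{tm*}{Theorem}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\es}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lgcd}{\mathrm{lgcd}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rSigma}{\mathrm{r}\Sigma}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\ins}{\trianglelefteq}
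\newcommand{\nins}{\ntrianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}

\title{Extender maximality without Dodd structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg proved that if $N$ is a mouse, $E\in N$ is an $N$-total extender and
$(N||\lh(E),E)$ is a premouse, then $E$ is on the extender sequence of $N$.
When $E$ is type 2, the original proof uses a transfinite decomposition of extenders
into Dodd-sound factors.

We give a short proof of the full theorem in which Dodd structure plays no part.
It is replaced by one lemma on iteration trees, which rests on the fact that a type 2
premouse is the $\Sigma_1$-hull of the ordinals below its largest cardinal.
\end{abstract}

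\section{Introduction}

The model $L[U]$ has only one normal measure, by Kunen \cite{kunen}, and Mitchell
\cite{mitchell} obtained a similar result for models with many measures.
For the core model $K$, a suitably certified extender which coheres with an iterate of $K$
must lie on the sequence of that iterate; see Steel \cite[\S8]{cmip} and
Schimmerling and Steel \cite[\S2]{maxcore}.
Schlutzenberg \cite[Theorem 3.4]{extmax}, refining work in \cite{mim}, proved a theorem of this
kind for all mice below a superstrong cardinal, in which the extender only has to belong to the mouse.
Our purpose is to give a simpler proof of that theorem.

\begin{tm*}[\ref{thm:main}]
Suppose that $N$ is a $(0,\om_1+1)$-iterable premouse, and that $E\in N$ is an $N$-total
extender for which $(N||\lh(E),E)$ is a premouse. Then $E\in\es^N$.
\end{tm*}

There is no closure assumption on $N$, and $\Ult(N,E)$ is not assumed to be wellfounded.
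Steel and Schlutzenberg have related results, with weaker coherence hypotheses,
for extenders whose natural length $\nu(E)$ is a cardinal of $N$; see \cite{mim,defE}.
These do not cover type 2 extenders, for which $\nu(E)$ is a successor ordinal.
In \cite{extmax}, variants of the theorem are used to define $\es^N$ over the universe of a
self-iterable mouse $N$. Another route to such definability results is now available \cite{defE},
but for the type 2 case of the theorem itself we know of no proof besides those in \cite{mim,extmax}.

Here is the difficulty. One reflects to a countable sound mouse $M$, with
$P=(M||\lh(E),E)$, and compares $M$ with a phalanx consisting of $M$ and $U=\Ult(M,E)$.
The exchange ordinal for which iterability can be proved is the largest cardinal $\iota$ of $P$.
If $E$ is type 1 or 3 then $\iota=\nu(E)$, and the initial segment condition finishes the proof.
If $E$ is type 2 then $\iota<\nu(E)$, and the iteration of $U$ may move $\iota$.
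The comparison then shows only that some image $Q$ of $P$ is a segment of an iterate of $M$.
In \cite[\S2]{extmax}, $E$ is recovered by writing the active extender of $Q$ as a transfinite
composition of Dodd-sound extenders, identifying $E$ with one of the partial compositions,
and building a new tree in which that composition appears.

We find $P$ directly in the given tree (Lemma \ref{lem:key}).
The premouse $P$ is the collapse of $\Hull_1^Q(\iota)$, and it contains every subset of $\iota$ in $Q$.
It follows that no extender on the branch from the core of $Q$ to $Q$ overlaps $\iota$,
and that $P$ is the model reached once the generators below $\iota$ have been added.
We also shorten the proof of iterability. We make $E$ definable without parameters, and we apply
$i_E$ to a theory instead of to the whole mouse. This avoids both the construction of sound hulls
around a given parameter \cite[Lemma 3.1]{extmax} and the fine structure of illfounded ultrapowers.

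Much of the plan is inherited. The phalanx, and the idea of lifting $U$ into a segment of
$N||\lh(E)$, come from \cite{extmax}, whose argument is modelled on \cite[\S10]{fsit}.
That the comparison produces an image of $E$ is essentially Claim 1 in the proof of
\cite[Lemma 2.38]{extmax}. Our Lemma \ref{lem:core} is an easy relative of
\cite[Corollary 2.24]{extmax}. The use of a least counterexample and the chain of hulls in
Lemma \ref{lem:hull} are adapted from \cite[\S2]{mim}, and the proof of Lemma \ref{lem:key}
uses Steel's hull property \cite[\S4]{cmip}.
No result of \cite{extmax} is assumed. We quote only the general theory recalled in \S\ref{ssec:ntn}.

In \S\ref{sec:comparison} we prove Lemma \ref{lem:key} and deduce a criterion for an extender
to be on the sequence. We allow the extender to cohere with an iterate, since this costs only a few
lines and removes Dodd structure from the other maximality theorems of \cite{extmax} as well
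(Remark \ref{rem:variants}). In \S\ref{sec:max} we prove the theorem.

\subsection{Conventions and Notation}\label{ssec:ntn}

\textbf{Premice}: We work in $\mathsf{ZFC}$ and use the premice of \cite{outline}.
These have Mitchell--Steel indexing and no extenders of superstrong type.
The segment of $P$ of height $\alpha$ is $P|\alpha$, and $P||\alpha$ is its passive reduct.
The internal sequence is $\es^P$. For active $P$, we write $F^P$ for the active extender,
$\widetilde F^P$ for its amenable code, $\nu(P)=\nu(F^P)$ for its natural length,
and $\lgcd(P)$ for the largest cardinal of $P$. The passive reduct of such a $P$ satisfies $\mathsf{ZFC}^-$.
In types 1 and 3 we have $\lgcd(P)=\nu(P)$. In type 2 we have $\lgcd(P)<\nu(P)$, and the language has a
constant for $\nu(P)$. Fine structure for a type 3 premouse is computed over its squash.
The premouse is interpretable in the squash, so an $\rSigma_2$-elementary embedding
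extends canonically to the unsquashed structures. We give the extension the same name.

We use two consequences of the initial segment condition (ISC).

\begin{fact}\label{fact:ISC}
Let $P$ be an active premouse and $F=F^P$.
\begin{enumerate}
\item[(a)] If $P_0$ is an active premouse, $\nu(P_0)<\nu(P)$ and
$F^{P_0}\rest\nu(P_0)=F\rest\nu(P_0)$, then $P_0\in P$.
\item[(b)] If $\iota$ is a cardinal of $P$ and $\crit(F)<\iota<\nu(P)$, then
$F\rest\iota\in P$.\footnote{By the ISC it is enough to see that $\eta=\nu(F\rest\iota)$ equals $\iota$.
If $\eta<\iota$, then $\Ult(P,F\rest\eta)$ agrees with $P$ below $\iota$, and so about $\eta^+$.
But the ISC puts $F\rest\eta$ in $P$, or $F\rest(\eta-1)$ if $F\rest\eta$ is type Z,
and this collapses $\eta^+$ of that ultrapower.}
\end{enumerate}
\end{fact}

The next fact holds because the premouse axioms are Q-formulas \cite[\S2]{fsit}, \cite{ssz}.

\begin{fact}\label{fact:Q}
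Let $P$ be a type 2 premouse and $\kappa=\crit(F^P)$. Let $P'$ be a transitive amenable structure
for the same language, whose passive reduct is a premouse. Let $\sigma:P\to P'$ be cofinal,
$\Sigma_0$-elementary, and the identity on $\kappa^{+P}+1$. Then $P'$ is a type 2 premouse,
its constants have their intended values, and $\sigma$ is $\Sigma_1$-elementary.
\end{fact}

\textbf{Fine structure}: For $n$-sound $P$, we write $\Hull_{n+1}^P(X)$, $\cHull_{n+1}^P(X)$ and
$\Th_{n+1}^P(X)$ for the $\rSigma_{n+1}$-hull of $X$, its transitive collapse, and the
$\rSigma_{n+1}$-theory in parameters from $X$. The parameter $u_n^P$ of \cite{fsit} is always implicit,
so the uncollapse is a near $n$-embedding. A parameter $p$ is \emph{solid} if
$\Th_{n+1}^P(\alpha\cup(p\setminus(\alpha+1)))\in P$ for each $\alpha\in p$.
An $n$-embedding sends solid parameters to solid parameters
(see the proof of \cite[Lemma 4.6]{fsit}, and \cite[\S1.12]{zeman}).
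Weak $k$-embeddings are as in \cite[\S4.1]{outline}, and are required to be $\rSigma_{k+1}$-elementary
on the hull of a cofinal subset of $\rho_k$. In particular, if $i$ is a $k$-embedding,
$\psi$ is $\rSigma_k$-elementary and $\psi\circ i$ is a near $k$-embedding,
then $\psi$ is a weak $k$-embedding.

We need condensation only for sound structures. See \cite[\S8]{fsit}, and
\cite[Theorem 5.2]{inherit} for the proof from normal iterability.

\begin{fact}\label{fact:cond}
Let $R$ be $(k+1)$-sound and $(k,\om_1+1)$-iterable. Let $S\in R$ be $(k+1)$-sound, and let
$\sigma:S\to R$ be a near $k$-embedding with $\crit(\sigma)=\delta=\rho_{k+1}^S<\rho_k^S$.
Then either $S\pins R$, or $R|\delta$ is active and $S\pins\Ult(R|\delta,F^{R|\delta})$.
\end{fact}

\textbf{Iteration trees}: We use comparison and copying as in \cite[\S3.2, \S4.1]{outline}.
(See also \cite{recon} on the bookkeeping for type 3 premice.) By copying, every proper segment of a
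$(0,\om_1+1)$-iterable premouse is $(k,\om_1+1)$-iterable for all $k$.
If $F=E^\Tt_\alpha$, the \emph{premouse of $F$} is $M^\Tt_\alpha|\lh(F)$.

Let $M$ be $(k+1)$-sound with $\rho_{k+1}^M=\om<\rho_k^M$, let $\Tt$ be a $k$-maximal tree on $M$,
and let $0<\beta<\lh(\Tt)$. The \emph{tail} of $[0,\beta]_\Tt$ is the part of this branch
which starts with its last drop in model or degree, or the whole branch if there is no drop.
It is a nonempty linear iteration of degree $n=\deg^\Tt(\beta)$. It starts from an $(n+1)$-sound
premouse $C$, and its critical points are at least $\rho_{n+1}^C$. From \cite[\S3.1]{outline} we have:

\begin{fact}\label{fact:tail}
In this situation $M^\Tt_\beta$ is $n$-sound and $(n+1)$-solid, and the map $C\to M^\Tt_\beta$ of the tail
is the $(n+1)$-core embedding. In particular, $M^\Tt_\beta$ is not $(n+1)$-sound.
\end{fact}

So for any $m$, an $m$-sound segment of a model of $\Tt$ is $(m+1)$-solid.

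\section{Hulls and comparison}\label{sec:comparison}

Throughout this section, $k<\om$ and $M$ is a $(k+1)$-sound premouse with $\rho_{k+1}^M=\om<\rho_k^M$.

\begin{lem}\label{lem:type2}
Let $P$ be a type 2 premouse and $\iota=\lgcd(P)$. Then $P=\Hull_1^P(\iota)$, and so
$\Th_1^P(\iota)\notin P$.
\end{lem}

\begin{proof}
Let $H=\Hull_1^P(\iota)$, $F=F^P$, $\kappa=\crit(F)$ and $\nu(P)=\gamma+1$.
Then $\gamma\in H$, because $\nu(P)$ is named by a constant, and $P||\kappa^{+P}\sub H$,
because $\kappa^{+P}\leq\iota$. For $f:[\kappa]^{|a|}\to\kappa$ in $P$, the relation
$\xi=[a,f]_F$ is $\Sigma_1^P$. So $H$ contains each ordinal of $P$ of the form $[a,f]_F$ with $a\sub H$.
One of these is $\iota=\card^P(\gamma)$, which is represented with $a=\{\gamma\}$ by the cardinality function.
Hence the least bijection $\iota\to\gamma$ is in $H$, and $\gamma+1\sub H$.
Since $\gamma+1$ generates $F$, we get $H=P$. The last assertion follows by diagonalization.
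\end{proof}

The next lemma takes the place of the Dodd analysis.

\begin{lem}\label{lem:key}
Let $\Tt$ be a $k$-maximal tree on $M$ and $Q=M^\Tt_\beta|\lh(E^\Tt_\beta)$.
Let $P$ be a type 2 premouse and $\iota=\lgcd(P)$. Suppose that $\sigma:P\to Q$ is
$\Sigma_1$-elementary, $\sigma\rest\iota=\id$ and $\pow(\iota)\cap Q\sub P$.
Then $P\ins M^\Tt_\delta$, where $\delta$ is least such that $\lh(E^\Tt_\delta)>\iota$.
\end{lem}

\begin{proof}
It is enough to find some $\delta$ with
\begin{equation}\label{eq:goal}
P\ins M^\Tt_\delta\quad\text{and}\quad\iota<\lh(E^\Tt_\delta)\leq\OR^P.
\end{equation}
For then the lengths of the earlier extenders are cardinals of $P$, and so are at most $\iota$.

Note that $\iota$ is a cardinal of $Q$. Let $H=\Hull_1^Q(\iota)$.
By Lemma \ref{lem:type2}, $H=\rg(\sigma)$, and $\Th_1^Q(\iota)=\Th_1^P(\iota)$ is not in $Q$.
Therefore $\rho_1^Q\leq\iota$. Also $p_1^Q\sub\iota$, since $Q$ is $1$-solid and
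the solidity witness for $\max(p_1^Q)$ would otherwise contain $\Th_1^Q(\iota)$.

If $H=Q$ then $P=Q$, and (\ref{eq:goal}) holds with $\delta=\beta$. So assume $H\neq Q$.
Then $Q$ is not $1$-sound. Hence $Q=M^\Tt_\beta$, and the tail of $[0,\beta]_\Tt$ is a degree $0$
iteration from the $1$-core of $Q$. Each model on this tail is the $\Sigma_1$-hull of
$\rho_1^Q$, the preimage of $p_1^Q$, and the generators of the preceding extenders of the tail.
As $H\neq Q$, some extender $F$ of the tail has $\nu(F)>\iota$. Take the first one.
Let $C$ be the model to which $F$ is applied, and $\tau:C\to Q$ the iteration map.
The preimage of $p_1^Q$ in $C$ is a subset of $\iota$, so the choice of $F$ gives
\begin{equation}\label{eq:C}
C=\Hull_1^C(\iota).
\end{equation}

We claim that $\crit(F)\geq\iota$. Suppose not, and let $D=\Ult_0(C,F\rest\iota)$.
The map $h:D\to Q$ given by $h([a,f])=\tau(f)(a)$ is cofinal and $\Sigma_0$-elementary,
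hence $\Sigma_1$-elementary, and $h\rest\iota=\id$. So $H\sub\rg(h)$.
If $A\in\pow(\iota)\cap Q$, then $A\in P$ and
\[ A=h^{-1}(\sigma(A))\cap\iota\in D. \]
On the other hand, $F\rest\iota\in Q$ by Fact \ref{fact:ISC}(b), applied to the premouse of $F$.
Every subset of $\iota$ in $D$ is determined by $F\rest\iota$, a finite subset of $\iota$,
and one of the sets measured by $F$. So $Q$ contains a surjection from $\iota$ onto
$\pow(\iota)\cap D$, which includes $\pow(\iota)\cap Q$. This contradicts Cantor's theorem in $Q$.

Thus $\tau\rest\iota=\id$, so $\rg(\tau)=H$ by (\ref{eq:C}), and $C=P$.
Let $F=E^\Tt_\eta$ and let $\delta$ be the $\Tt$-predecessor of $\eta+1$. Then $C\ins M^\Tt_\delta$ and
$\iota\leq\crit(F)<\lh(E^\Tt_\delta)\leq\OR^C$, which gives (\ref{eq:goal}).
\end{proof}

Two routine lemmas are needed to analyze the comparison. The first substitutes for
Fact \ref{fact:tail} on the phalanx side, where we do not know that extenders are close to
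the models to which they are applied.

\begin{lem}\label{lem:core}
Let $C$ be $(n+1)$-sound and $\rho=\rho_{n+1}^C$. Let $Z$ be $n$-sound and $(n+1)$-solid,
with $\pow(\rho)\cap Z=\pow(\rho)\cap C$. Let $j:C\to Z$ be an $n$-embedding with $j\rest\rho=\id$.
Then $j$ is the $(n+1)$-core embedding of $Z$.
\end{lem}

\begin{proof}
Write $\Th$ for $\Th_{n+1}^Z$, and let $p=j(p_{n+1}^C)$, $q=p_{n+1}^Z$ and $\rho'=\rho_{n+1}^Z$.
Both $p$ and $q$ are solid in $Z$. The theory $\Th(\rho\cup p)$ is a copy of
$\Th_{n+1}^C(\rho\cup p_{n+1}^C)$, so it is not in $Z$, and $\rho'\leq\rho$.
Likewise, $\Th(\beta\cup p)\in Z$ whenever $\om\leq\beta<\rho$.

Suppose $p\neq q\setminus\rho$, and let $\alpha$ be the largest element of their symmetric difference.
If $\alpha\in p$, then the solidity witness for $p$ at $\alpha$ computes $\Th(\rho'\cup q)$.
If $\alpha\in q$, then the witness for $q$ at $\alpha$ computes $\Th(\rho\cup p)$.
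Neither theory is in $Z$, so $p=q\setminus\rho$.
If $\rho'<\rho$, then $\rho'\cup q\sub\beta\cup p$ for some $\beta<\rho$, and again
$\Th(\rho'\cup q)$ would be in $Z$. So $\rho'=\rho$ and $q=p$.
As $C$ is $(n+1)$-sound, $\rg(j)=\Hull_{n+1}^Z(\rho\cup p)$.
\end{proof}

\begin{dfn}
Let $j:C\to Z$ be an iteration map with critical point $\mu$. An active premouse $P$ \emph{begins} $j$ if
\begin{enumerate}
\item[(i)] $P||\OR^P=Z||\OR^P$ and $P\notin Z$, and
\item[(ii)] $\crit(F^P)=\mu$, $\pow(\mu)\cap P=\pow(\mu)\cap C$, and $F^P\rest\nu(P)$ is derived from $j$.
\end{enumerate}
\end{dfn}

For example, in a $k$-maximal tree, the premouse of the first extender $F$ used in $j$ begins $j$.
It is not in $Z$ because $\lh(F)$ is a cardinal of $Z$.

\begin{lem}\label{lem:begins}
At most one premouse begins $j$.
\end{lem}

\begin{proof}
Suppose that $P_0$ and $P_1$ begin $j$. If $\nu(P_0)<\nu(P_1)$, then $P_0\in P_1\sub Z$ by
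Fact \ref{fact:ISC}(a), contrary to (i). By symmetry $\nu(P_0)=\nu(P_1)$.
So the two active extenders are the trivial completion of the same extender, and $P_0=P_1$.
\end{proof}

\begin{dfn}\label{dfn:phalanx}
Let $\Ww$ be a $k$-maximal tree on $M$ of length $\zeta+1$. Let $P=(M^\Ww_\zeta||\lambda,E)$ be an
active premouse, where $\lambda>\lh(E^\Ww_\alpha)$ for all $\alpha<\zeta$, and let $\iota=\lgcd(P)$.
A tree on $\Phi(\Ww)$ is a $k$-maximal extension of $\Ww$.
A tree on $\Phi(\Ww,\iota,E)$ is an extension $\Xx$ of $\Ww$ with $E^\Xx_\zeta=E$,
which obeys the rules for $k$-maximal trees with two exceptions.
First, $E$ need not be on the sequence of $M^\Ww_\zeta$.
Second, $\iota$ is used in place of $\nu(E)$ when determining tree predecessors.
\end{dfn}

For the main theorem only the case $\zeta=0$ is needed. In the comparison of the two phalanxes
we start from $M^\Ww_\zeta$ and $M^\Xx_{\zeta+1}$, and iterate away least disagreements.
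If $\Ww$ is countable and both phalanxes are $(\om_1+1)$-iterable, it terminates by the usual argument.

\begin{lem}\label{lem:criterion}
With notation as in Definition \ref{dfn:phalanx}, suppose that there is a terminating comparison of
$\Phi(\Ww)$ with $\Phi(\Ww,\iota,E)$. Then $P\ins M^\Ww_\zeta$.
\end{lem}

\begin{proof}\setcounter{clm}{0}
Let $\Tt$ on $\Phi(\Ww)$ and $\Xx$ on $\Phi(\Ww,\iota,E)$ be the trees of the comparison,
with last models $Z'$ and $Z$ respectively. Let $U=M^\Xx_{\zeta+1}$.
Then $U|\lambda=M^\Ww_\zeta||\lambda$ and $\lambda=\iota^{+U}$.
So the extenders of $\Tt$ after $\Ww$ have length at least $\lambda$,
and those of $\Xx$ after $E$ have length greater than $\lambda$. It follows that
\begin{equation}\label{eq:agree}
Z||\lambda=P||\lambda,\qquad\lambda=\iota^{+Z},\qquad\pow(\iota)\cap Z=\pow(\iota)\cap P.
\end{equation}

\begin{clm}
$Z=Z'$, and the tails of the two main branches have the same first model, degree and iteration map.
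\end{clm}

\begin{proof}
Suppose $Z'\pins Z$. Then $Z'$ is sound, so $\Tt$ is trivial by Fact \ref{fact:tail}, and $Z'=M$.
Since $M$ projects to $\om$, there is then a real in $Z\setminus M$, contrary to (\ref{eq:agree}).
So $Z\ins Z'$.

Let $j:C\to Z$ be the map of the tail of the main branch of $\Xx$, and $n$ its degree.
The rules for drops ensure that $C$ is $(n+1)$-sound and that $j$ is an $n$-embedding with
$\mu=\crit(j)\geq\rho_{n+1}^C$. The agreement between the models of $\Xx$ gives
$\pow(\mu)\cap C=\pow(\mu)\cap Z$. Also $Z$ is an $n$-sound segment of $Z'$, so it is $(n+1)$-solid.
By Lemma \ref{lem:core}, $j$ is the $(n+1)$-core embedding of $Z$. As $j\neq\id$,
the premouse $Z$ is $n$-sound but not $(n+1)$-sound. Hence $Z=Z'$ and $\Tt$ is nontrivial.
By Fact \ref{fact:tail}, the tail of the main branch of $\Tt$ also has degree $n$ and map $j$.
\end{proof}

List the extenders of these tails as $\langle F_\eta\rangle$ for $\Xx$ and $\langle G_\eta\rangle$ for $\Tt$.
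Let $\xi$ be least such that $F_\xi$ is not an extender of $\Ww$. There is such a $\xi$, because
$Z$ comes after $\Ww$ in $\Xx$. Let $j_\eta:C_\eta\to Z$ be the iteration map of $\Xx$ whose first
extender is $F_\eta$.

\begin{clm}
$F_\xi=E$, and the premouse of $G_\xi$ begins $j_\xi$.
\end{clm}

\begin{proof}
Let $\eta\leq\xi$, and suppose that $F_{\eta'}=G_{\eta'}$ for all $\eta'<\eta$.
Then both tails have reached the model $C_\eta$. Their remaining maps to $Z$ agree on the image of $C$,
and fix the generators of the $F_{\eta'}$, so both equal $j_\eta$.
Therefore $G_\eta$ exists, and its premouse begins $j_\eta$.
Unless $F_\eta=E$, the premouse of $F_\eta$ also begins $j_\eta$, and then $F_\eta=G_\eta$ by
Lemma \ref{lem:begins}. So the induction reaches $\xi$. If $F_\xi\neq E$, then $F_\xi=G_\xi$ has length
greater than $\lambda$ and is used on both sides of the comparison, which is impossible.
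\end{proof}

Thus $j_\xi=i\circ i_E$, where $i:U\to Z$ is the iteration map of $\Xx$ (possibly the identity),
and $i\rest\iota=\id$. Let $Q$ be the premouse of $G_\xi$.

Suppose that $E$ is type 1 or 3. Then $\nu(E)=\iota$, so by (\ref{eq:agree}), $P$ begins $j_\xi$.
Hence $P=Q$. So $G_\xi$ has length $\lambda$ and must be $E^\Tt_\zeta$, which gives $P\ins M^\Ww_\zeta$.

Now suppose that $E$ is type 2, and let $\kappa=\crit(E)$. Put
\[ P'=\Big(Z||\sup i[\lambda],\ \bigcup_{x\in P}i(\widetilde F^P\cap x)\Big), \]
with the constants interpreted by the images of those of $P$.
The map $\sigma=i\rest P:P\to P'$ is cofinal and $\Sigma_0$-elementary.
It is the identity on $\kappa^{+P}+1$, since any critical point of $i$ is inaccessible in $U$
and at least $\iota\geq\kappa^{+P}$. By Fact \ref{fact:Q}, $P'$ is a type 2 premouse,
$\nu(P')=i(\nu(P))$, and $\sigma$ is $\Sigma_1$-elementary.
For $X\sub[\kappa]^m$ in $P$ we therefore have
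\[ \{a\in[\nu(P')]^m: X\in F^{P'}_a\}=i\big(i_E(X)\cap[\nu(P)]^m\big)=j_\xi(X)\cap[\nu(P')]^m. \]
Also $P'\notin Z$, because $\Th_1^{P'}(\iota)=\Th_1^P(\iota)\notin Z$ by Lemma \ref{lem:type2}
and (\ref{eq:agree}). So $P'$ begins $j_\xi$, and $P'=Q$.

Lemma \ref{lem:key} now applies to $\sigma:P\to Q$. The lengths of the extenders of $\Ww$ are
cardinals of $P$, so $\zeta$ is least such that $\lh(E^\Tt_\zeta)>\iota$. Hence $P\ins M^\Ww_\zeta$.
\end{proof}

\section{Extender maximality}\label{sec:max}

To show that the phalanx is iterable, we will embed its last model into a segment of the
original mouse. The following consequence of condensation supplies that segment.

\begin{lem}\label{lem:hull}
Let $k\geq1$, and let $R$ be $\om$-sound and $(k,\om_1+1)$-iterable. Let $\kappa<\rho_{k+1}^R$ be
inaccessible in $R$, and let $\om\leq\alpha<\kappa$. Then there is $S\pins R||\alpha^{+R}$,
of the same type as $R$, such that
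\[ \rho_\om^S\leq\card^R(\alpha),\qquad\alpha<\rho_k^S,\qquad\Th_{k+1}^S(\alpha)=\Th_{k+1}^R(\alpha). \]
\end{lem}

\begin{proof}
Let $\theta=\card^R(\alpha)$, and write $\theta^+$ for $\theta^{+R}$. Set $\delta_0=\alpha+1$.
Let $\delta_{n+1}$ be the least limit ordinal $\beta>\delta_n$ such that
\[ \Hull_{k+1}^R(\delta_n)\cap\theta^+\sub\beta\quad\text{and}\quad\Th_{k+1}^R(\delta_n)\in R||\beta. \]
This recursion can be carried out in the $\mathsf{ZFC}$ model $R|\kappa$, which contains
$\Th_{k+1}^R(\theta^+)$. So $\delta=\sup_n\delta_n<\theta^+$.

Let $S=\cHull_{k+1}^R(\delta)$ and let $\sigma:S\to R$ be the uncollapse.
Then $S\in R||\theta^+$, $\crit(\sigma)=\delta$ and $\sigma(\delta)=\theta^+$.
So $\delta=\theta^{+S}<\rho_k^S$ and $\Th_{k+1}^S(\delta)=\Th_{k+1}^R(\delta)$.
Each $\Th_{k+1}^S(\delta_n)$ lies in $R||\delta=S||\delta$, and $S=\Hull_{k+1}^S(\delta)$.
It follows that $\rho_{k+1}^S=\delta$ and $p_{k+1}^S=\emptyset$, and that $S$ is $(k+1)$-sound.

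The sequence $\langle\delta_n\rangle_{n<\om}$ is definable over $S$ by the same recursion.
Hence so is a surjection from $\theta$ onto $\delta$. This excludes the second alternative of
Fact \ref{fact:cond}, since there $\delta$ is a cardinal of the ultrapower.
So $S\pins R$, and the surjection shows that $\rho_\om^S\leq\theta$.
\end{proof}

\begin{tm}[Schlutzenberg]\label{thm:main}
Suppose that $N$ is a $(0,\om_1+1)$-iterable premouse, and that $E\in N$ is an $N$-total
extender for which $(N||\lh(E),E)$ is a premouse. Then $E\in\es^N$.
\end{tm}

\begin{proof}\setcounter{clm}{0}
Suppose not. Since $E\in N$, there is $R\pins N$ such that $\lh(E)\leq\OR^R$ and $E$ is defined over $R$
by some formula $\chi(\cdot,x)$. This $R$ is $\om$-sound, and $(k,\om_1+1)$-iterable for all $k$.
As $E$ is $N$-total, $\crit(E)<\rho_\om^R$. So $x$ has the following property, which is first order over $R$:
\begin{quote}
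$\chi(\cdot,x)$ defines an $R$-total extender $E$ with $\crit(E)<\rho_\om^R$, such that
$P=(R||\lh(E),E)$ is a premouse and $P\nins R$.
\end{quote}
We will use nothing else about $x$. Replacing it with the least element of $R$ with this property,
we may assume that $E$ is definable over $R$ without parameters.
Write $\kappa=\crit(E)$, $\nu=\nu(E)$, $\lambda=\lh(E)$ and $\iota=\lgcd(P)$.

Fix a large $k\geq 1$, let $M=\cHull_{k+1}^R(\emptyset)$, and let $\pi:M\to R$ be the uncollapse.
Then $\rho_{k+1}^M=\om$ and $p_{k+1}^M=\emptyset$, so $M$ is $(k+1)$-sound.
It is $(k,\om_1+1)$-iterable, by copying with $\pi$.
Since $k$ is large, the definition of $E$ yields over $M$ an $M$-total extender $\bar E$, such that
$\bar P=(M||\bar\lambda,\bar E)$ is a premouse and $\bar P\nins M$. Moreover, with the evident notation,
$\pi(\bar\kappa,\bar\nu,\bar\iota)=(\kappa,\nu,\iota)$ and
\[ X\in\bar E_a\iff\pi(X)\in E_{\pi(a)}. \]
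We have $\bar\kappa<\rho_k^M$, because $\kappa<\rho_k^R$ and $\pi$ is a near $k$-embedding.

Let $U=\Ult_k(M,\bar E)$ and let $\Ww$ be the trivial tree on $M$.
We will show that $U$ is wellfounded and that $\Phi(\Ww,\bar\iota,\bar E)$ is $(\om_1+1)$-iterable.
Lemma \ref{lem:criterion} then gives $\bar P\ins M$, a contradiction.

\begin{clm}
There are $S\pins R||\lambda$ with $\rho_\om^S\leq\iota$ and a weak $k$-embedding $\psi:U\to S$
which agrees with $\pi$ on $\bar\iota+1$.
\end{clm}

\begin{proof}
Let $B=R||\kappa^{+R}=P||\kappa^{+P}$. Since $\kappa<\rho_{k+1}^R$, the theory $t=\Th_{k+1}^R(\kappa)$ is in $B$.
The conclusion of Lemma \ref{lem:hull}, for all infinite $\alpha<\kappa$, is a first order
statement about $t$ in $B$. As $B\models\mathsf{ZFC}^-$, the map $i_E:B\to\Ult(B,E)$ is fully elementary.
Apply the statement about $i_E(t)$ with $\alpha=\nu+1$.
In the ultrapower, $\alpha$ has cardinality $\iota$ and $\alpha^+=\lambda$,
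and the segment below $\lambda$ is $R||\lambda$. So we obtain $S\pins R||\lambda$, of the same type as $R$,
with $\rho_\om^S\leq\iota$, such that $\Th_{k+1}^S(\nu+1)$ is the restriction of $i_E(t)$ to parameters
in $\nu+1$. That is, for $\rSigma_{k+1}$ formulas $\varphi$ and $b\in[\nu+1]^{<\om}$,
\begin{equation}\label{eq:los}
S\models\varphi(b)\iff\{u\in[\kappa]^{|b|}:R\models\varphi(u)\}\in E_b.
\end{equation}
In particular $S$ and $R$ satisfy the same $\rSigma_{k+1}$ sentences. So $M=\cHull_{k+1}^S(\emptyset)$,
and the uncollapse $\vartheta:M\to S$ is a near $k$-embedding.

Each element of $U$ has the form $[a,f]$, where $a\in[\bar\nu+1]^{<\om}$ and $f$ is given over $M$ by an
$\rSigma_k$ Skolem term with a parameter $q$. Let $f^R$ and $f^S$ be given by the same term over $R$ and $S$,
with parameters $\pi(q)$ and $\vartheta(q)$. A single parameter-free $\rSigma_{k+1}$ formula defines
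$q$, $\pi(q)$ and $\vartheta(q)$ in their respective models, so we may use these parameters in (\ref{eq:los}).
Thus for $\rSigma_k$ formulas $\varphi$,
\begin{align*}
U\models\varphi([a,f])
&\iff\{u:M\models\varphi(f(u))\}\in\bar E_a\\
&\iff\{u:R\models\varphi(f^R(u))\}\in E_{\pi(a)}\\
&\iff S\models\varphi(f^S(\pi(a))),
\end{align*}
and likewise with several variables. Hence $\psi([a,f])=f^S(\pi(a))$ defines an
$\rSigma_k$-elementary map, and $U$ is wellfounded. Taking $f$ to be the identity shows that
$\psi$ agrees with $\pi$ on $\bar\nu+1$. Taking $f$ constant shows that $\psi\circ i_{\bar E}=\vartheta$.
So $\psi$ is a weak $k$-embedding.
\end{proof}

\begin{clm}
$\Phi(\Ww,\bar\iota,\bar E)$ is $(\om_1+1)$-iterable.
\end{clm}

\begin{proof}
We copy a tree $\Xx$ on this phalanx to a $k$-maximal tree $\Yy$ on $R$, which follows a strategy for $R$.
The extender $\bar E$ is not copied. Both $M^\Xx_0=M$ and $M^\Xx_1=U$ correspond to the root of $\Yy$,
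with copy maps $\pi:M\to R$ and $\psi:U\to S\pins R$. Later copy maps come from the Shift Lemma.
The only thing to check, beyond the usual construction, is the treatment of extenders which return to $M$ or $U$.

Since $\bar\lambda$ is a cardinal of $U$ below $\lh(E^\Xx_1)$, we have $\nu(E^\Xx_1)\geq\bar\lambda$.
The copy of $E^\Xx_1$ is the first extender of $\Yy$. It lies on the sequence of $S$, and its natural length is
at least $\psi(\bar\lambda)>\iota$. All later copy maps agree with $\psi$ on $U||\bar\lambda$,
and hence with $\pi$ on $M||\bar\iota$. Let $F$ be an extender of $\Xx$ after $\bar E$,
with critical point $\mu<\nu(E^\Xx_1)$, and let $F'$ be its copy. Then $F'$ returns to the root of $\Yy$.

Suppose $\mu<\bar\iota$. Then $F$ measures just the subsets of $\mu$ in $M||\bar\iota$,
and it is applied to the longest $M^*\ins M$ having no others.
Since $\iota$ is a cardinal of $S$, the extender $F'$ measures just the subsets of $\pi(\mu)$ in $R||\iota$.
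By elementarity it is applied to $\pi(M^*)$, or to $R$ if $M^*=M$.
The copy maps agree on the measured sets, so the Shift Lemma applies.

Suppose $\mu\geq\bar\iota$. Then $F$ is applied to some $U^*\ins U$.
We have $\crit(F')=\psi(\mu)\geq\iota\geq\rho_\om^S$, so $F'$ is not total over any segment of $R$ beyond $S$.
It is therefore applied to $\psi(U^*)$, or to $S$ if $U^*=U$, and again the Shift Lemma applies.

In both cases the degree in $\Yy$ is at least the degree in $\Xx$, which is all that copying requires.
So the strategy for $R$ pulls back to a strategy for the phalanx.
\end{proof}

This proves the theorem.
\end{proof}

\begin{rem}\label{rem:variants}
Theorems 3.5--3.9 of \cite{extmax} concern extenders which cohere with an iterate of $N$.
Each is proved there by obtaining a comparison of $\Phi(\Ww)$ with $\Phi(\Ww,\iota,E)$, and then
applying \cite[Lemma 2.38]{extmax}. That last step is the only one which uses Dodd structure,
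and Lemma \ref{lem:criterion} can be used in its place.
We have not reproved the iterability arguments for those variants.
\end{rem}

\end{document}
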